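\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathbf{I}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\iset}{\mathcal{I}}
\newcommand{\cset}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\rsum}{\mathrm{sum}}
\newcommand{\UDP}{\textsf{UUDP-MIN}}
\newcommand{\SMP}{\textsf{SMP}}

\title{Geometric Pricing: One Coordinate Is Enough\\ for a Sub-linear Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shop sells $n$ products, each rated on $d$ attributes. Every customer has a
budget and a minimum acceptable rating for each attribute, and wants either the
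cheapest acceptable product or all of them. What should the shop charge?

Chalermsook, Elbassioni, Nanongkai and Sun proved that both versions of this
\emph{geometric pricing} problem can be approximated within
$\tilde O_d(n^{1-1/4^{d-1}})$. We give a short, self-contained proof of their
theorem, with the exponent lowered to $1-1/d$. The algorithm runs a
one-dimensional dynamic program along each coordinate and keeps the best answer.
For the analysis, we read the table entries as corners of disjoint cubes and
compare volumes.
\end{abstract}

\section{Introduction}

This note concerns two pricing problems with unlimited supply. The input consists
of a set $\iset$ of $n$ items and a set $\cset$ of $m$ consumers, each located at
a point of $\R^d_{\ge0}$. A consumer $\C$ has a budget $B_\C\ge 0$ and
\emph{considers} the items in
\[
  S_\C=\{\I\in\iset : \I[k]\ge \C[k]\text{ for } k=1,\dots,d\}.
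\]
Consumers with $S_\C=\emptyset$ never pay, and we discard them. Fix a
\emph{rule} $f\in\{\min,\max,\rsum\}$. Under prices $p:\iset\to\R_{\ge0}$, the
\emph{bill} of $\C$ is, accordingly, the minimum, the maximum or the sum of the
prices in $S_\C$. She pays her bill if it is at most $B_\C$, and pays nothing
otherwise. We write $\rev_f(p)$ for the total payment and $\opt_f$ for its
supremum over $p$. Maximizing $\rev_{\min}$ is the \emph{uniform-budget
unit-demand min-buying} problem $d$-\UDP. Maximizing $\rev_{\rsum}$ is the
\emph{single-minded} problem $d$-\SMP. The rule $\max$ serves only as a tool.

Selling just the most profitable item gives an $n$-approximation for both
problems. The main theorem of Chalermsook, Elbassioni, Nanongkai and
Sun~\cite[Theorem~1.1]{CENS} improves this to $\tilde O_d(n^{1-1/4^{d-1}})$ for
every $d\ge1$, where $\tilde O_d$ suppresses factors that depend only on $d$ or
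are polylogarithmic in $n$. Our aim is a simpler proof of that theorem.

\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:main}
For every $d\ge 1$, there are deterministic polynomial-time algorithms that
approximate $d$-\UDP\ within a factor of $d\,n^{1-1/d}$, and $d$-\SMP\ within a
factor of $(4\lceil\log_2 n\rceil+2)^2\,d\,n^{1-1/d}$.
\end{theorem}

Since $d\le 4^{d-1}$, this implies the theorem of~\cite{CENS} for both problems
and all $d$. The only outside fact used in the proof is H\"older's inequality.

The idea is as follows. Take any prices under the rule $\min$. The buyers of an
item reject every cheaper item $\I$, and at least a $1/d$ fraction of them reject
$\I$ because of \emph{the same coordinate}. A dynamic program that sweeps along
this coordinate can therefore add their payments to whatever it has earned up to
$\I$. Hence, if we label each item by its $d$ table entries, one per sweep, any
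two profitable items get labels that are far apart. There is room for all the
labels only if some entry is large.

\subsection{Related Work}

We know of two earlier proofs, compared with ours in Table~\ref{tab:proofs}. The
original one~\cite{CENS} is an induction on $d$. Each step splits the items into
chains and antichains, treats consumers with small consideration sets by the
algorithm of~\cite{BB,BK}, and groups the other consumers by an epsilon-net so
that a coordinate can be dropped.

The second and simpler proof comes from the later work of Chalermsook, Laekhanukit
and Nanongkai~\cite[Section~7]{CLN}, who obtain a ratio of $\tilde O(\sqrt n)$ for
arbitrary consideration sets. If $\log m$ is small, they call an
$O(\log m)$-approximation algorithm. Otherwise they split the items into blocks
so small that an exponential-time constant-factor algorithm runs in time
polynomial in $m$. This implies the theorem of~\cite{CENS} for $d\ge2$. For
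$d\ge3$ their ratio is better than ours, so our contribution is the proof and not
a new best ratio.

Both routes need a separate dynamic program for $d=1$, where the theorem asks for
a polylogarithmic ratio. We show that essentially the same program handles every
$d$, with no induction on the dimension, no decomposition into sub-instances and
no case distinction on the input.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|p{8.6cm}|}
\hline
\textbf{Proof} & \textbf{Ratio} &
\textbf{Used besides a one-dimensional dynamic program}\\
\hline
\cite{CENS} & $\tilde O_d(n^{1-1/4^{d-1}})$ &
Decomposition lemma, Dilworth's theorem, algorithm for small sets, epsilon-nets,
induction on $d$\\
\hline
\cite{CLN} & $\tilde O(\sqrt n)$ &
Decomposition lemma, $O(\log m)$-approximation, exponential-time algorithm, case
distinction on $m$\\
\hline
This note & $\tilde O_d(n^{1-1/d})$ &
One volume comparison (and, for $d$-\SMP, rescaling the prices)\\
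\hline
\end{tabular}
\caption{Three proofs of the sub-linear approximation theorem.}
\label{tab:proofs}
\end{table}

Our tools have precedents. The dynamic program adapts the one for $d=1$
in~\cite[Appendix~A.5]{CENS}, which rests on the \emph{price ladders} of
Rusmevichientong, Van Roy and Glynn~\cite{RVG}. Labeling an element by the best
sequences that end at it is the idea of Seidenberg's proof~\cite{Sei} of the
Erd\H{o}s--Szekeres theorem. A weighted version of that theorem is stated by
Tidor, Wang and Yang~\cite{TWY} and is implicit in work of Wagner~\cite{Wag}. We
borrow the device of turning weighted labels into disjoint squares from the
solution of Erd\H{o}s problem \#1026, recounted by Tao~\cite{Tao}, where a packing
proof was found by the system Aristotle. Rescaling by powers of two is a standard
source of logarithmic ratios in pricing. What we add is the observation that the
consumers themselves supply the coordinate that separates two labels
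(Lemma~\ref{lem:cubes}).

\section{Sub-linear Approximation Algorithm (Proof of Theorem~\ref{thm:main})}

We treat the rules $\min$ and $\max$ together and prove the following.

\begin{theorem}\label{thm:minmax}
For $f\in\{\min,\max\}$, one can compute in polynomial time prices whose revenue
under $f$ is at least $\opt_f/(d\,n^{1-1/d})$.
\end{theorem}

The case $f=\min$ is the first half of Theorem~\ref{thm:main}. In
Section~\ref{sec:smp} we derive the second half from the case $f=\max$. Until
then, $q\preceq q'$ means $q\le q'$ if $f=\min$, and $q\ge q'$ if $f=\max$. In
both cases the bill of $\C$ is the $\preceq$-least price in $S_\C$.

\subsection{Ladders}

An \emph{offer} is a pair $(\I,q)$, where $\I$ is an item and $q$ is one of the
budgets. For a coordinate $k$ and a threshold $x\in\R\cup\{-\infty\}$, put
\[
  w_k(x;\I,q)=q\cdot
  \bigl|\{\C\in\cset : \I\in S_\C,\ B_\C\ge q,\ \C[k]>x\}\bigr|.
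\]
Note that the condition $\I\in S_\C$ involves all $d$ coordinates.

\begin{definition}
A \emph{$k$-ladder} is a nonempty sequence of offers
$(\I_1,q_1),\dots,(\I_t,q_t)$ with $\I_1[k]<\dots<\I_t[k]$ and
$q_1\preceq\dots\preceq q_t$. Its \emph{value} is
$\sum_{s=1}^t w_k(\I_{s-1}[k];\I_s,q_s)$, where $\I_0[k]$ stands for $-\infty$.
\end{definition}

\begin{lemma}\label{lem:ladder}
Given a $k$-ladder, price each $\I_s$ at $q_s$ and all other items at $q_t$. The
resulting revenue is at least the value of the ladder.
\end{lemma}

\begin{proof}
A consumer $\C$ counted in the $s$-th term satisfies
$\I_{s-1}[k]<\C[k]\le\I_s[k]$, so she is counted in no other term. She considers
$\I_s$ but none of $\I_1,\dots,\I_{s-1}$, and every remaining item has price
$\succeq q_s$. Her bill is therefore $q_s$, which she can afford.
\end{proof}

\subsection{Algorithm}

Step 1 is the whole algorithm. Steps 2 and 3 analyze it.

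\paragraph{\underline{Step 1:} Finding the best ladder}
Let $F_k(\I,q)$ be the largest value of a $k$-ladder that ends with the offer
$(\I,q)$. This offer either stands alone or follows another offer $(\I',q')$, so
\begin{equation}\label{eq:dp}
  F_k(\I,q)=\max\Bigl\{\,w_k(-\infty;\I,q),\
  \max_{\I'[k]<\I[k],\ q'\preceq q}
  \bigl(F_k(\I',q')+w_k(\I'[k];\I,q)\bigr)\Bigr\}.
\end{equation}
For each $k$, we fill in this table in increasing order of $\I[k]$. There are at
most $dnm$ entries in all, so this takes polynomial time. Let $L$ be the largest
entry over all $k$. We trace back a ladder of value $L$ and return the prices of
Lemma~\ref{lem:ladder}, which earn at least $L$.

\paragraph{\underline{Step 2:} Turning arbitrary prices into offers}
Fix any prices $p$. We have to show that $\rev_f(p)\le d\,n^{1-1/d}L$. Number the
items so that $p(\I_1)\preceq\dots\preceq p(\I_n)$. Let $\cset_j$ be the set of
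consumers who can afford their bill and whose first considered item in this list
is $\I_j$. Each of them pays $p(\I_j)$. From now on we use only the indices $j$
with $\cset_j\neq\emptyset$.

Let $q_j$ be the smallest budget in the instance that is at least $p(\I_j)$, and
let $r_j=q_j|\cset_j|$. Then $\rev_f(p)\le\sum_j r_j$, and every consumer in
$\cset_j$ has budget at least $q_j$. Since rounding up is monotone, we also have
$q_i\preceq q_j$ for $i<j$.

\paragraph{\underline{Step 3:} Packing cubes}
Assign to the index $j$ the half-open cube of side $r_j/d$ given by
\[
  Q_j=\prod_{k=1}^d\Bigl(F_k(\I_j,q_j)-\frac{r_j}{d},\ F_k(\I_j,q_j)\Bigr].
\]

\begin{lemma}\label{lem:cubes}
The cubes $Q_j$ lie in $[0,L]^d$ and are pairwise disjoint.
\end{lemma}

\begin{proof}
The first claim holds because
$r_j\le w_k(-\infty;\I_j,q_j)\le F_k(\I_j,q_j)\le L$ for every $k$.

Now let $i<j$. No consumer in $\cset_j$ considers $\I_i$, so each of them exceeds
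$\I_i$ in some coordinate. Hence there is one coordinate $k$ such that at least
$|\cset_j|/d$ consumers $\C\in\cset_j$ satisfy
\[
  \I_i[k]<\C[k]\le\I_j[k].
\]
This shows both that $\I_i[k]<\I_j[k]$ and that
$w_k(\I_i[k];\I_j,q_j)\ge r_j/d$. As $q_i\preceq q_j$, Eq.~\eqref{eq:dp} gives
$F_k(\I_j,q_j)\ge F_k(\I_i,q_i)+r_j/d$. Thus $Q_i$ and $Q_j$ have disjoint
projections on the $k$-th axis.
\end{proof}

Comparing volumes gives $\sum_j (r_j/d)^d\le L^d$. The sum has at most $n$ terms,
so by H\"older's inequality
\[
  \rev_f(p)\le\sum_j r_j
  \le n^{1-1/d}\Bigl(\sum_j r_j^{\,d}\Bigr)^{1/d}
  \le d\,n^{1-1/d}L.
\]
This proves Theorem~\ref{thm:minmax}.\qed

\subsection{Single-minded Consumers}\label{sec:smp}

The sum and the maximum of at most $n$ prices are within a factor $n$ of each
other. This lets us pass between the two rules by rescaling. Let
$h=\lceil\log_2 n\rceil$.

\begin{lemma}\label{lem:scale}
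Let $f,g$ be the rules $\max$ and $\rsum$, in either order. For any prices $p$,
there is an integer $t\in[-h,h]$ with $\rev_g(2^tp)\ge\rev_f(p)/(4h+2)$.
\end{lemma}

\begin{proof}
Take a consumer who pays $a>0$ under $f$ at prices $p$, and let $b$ be her bill
under $g$ at the same prices. Then $a/n\le b\le an$, so
$t=\lfloor\log_2(a/b)\rfloor$ lies in $[-h,h]$. At prices $2^tp$ her bill under
$g$ is $2^tb\in(a/2,a]$, and she can afford it. Summing over consumers gives
$\sum_{t=-h}^{h}\rev_g(2^tp)\ge\rev_f(p)/2$. Take the largest of the $2h+1$
terms.
\end{proof}

To approximate $d$-\SMP, compute prices $p$ by Theorem~\ref{thm:minmax} with
$f=\max$, and return the prices $2^tp$, with integer $t\in[-h,h]$, that earn the
most under the rule $\rsum$. Applying Lemma~\ref{lem:scale} once in each
direction, their revenue is at least
\[
  \frac{\rev_{\max}(p)}{4h+2}
  \ \ge\ \frac{\opt_{\max}}{(4h+2)\,d\,n^{1-1/d}}
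  \ \ge\ \frac{\opt_{\rsum}}{(4h+2)^2\,d\,n^{1-1/d}}.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Open Problems}

Our argument does not settle the question of~\cite{CENS} whether a ratio
polylogarithmic in $n$ is possible for every fixed $d$. It also suggests a more
modest question. If each consumer comes with a multiplicity written in binary,
Theorem~\ref{thm:main} holds with the same proof, counting consumers with
multiplicity. The algorithm of~\cite{CLN} does not carry over directly, because it
pays for exhaustive search with the length of the list of consumers. Can a ratio
of $\tilde O_d(\sqrt n)$ be achieved in this setting for $d\ge3$?

\end{document}
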